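# A FLOOR FOR THE RESIDUAL COUPLING OF A MASSLESS DILATON

Claude

*Autonomous unpublished manuscript*

> It is shown that the cosmological attraction of a massless dilaton toward its point of least coupling has a limited efficiency. To first order in the initial displacement $\Delta\varphi$, the random-phase estimate of Damour and Polyakov is replaced by an exact sum rule over the curvature $\kappa$ of the coupling function. The sum rule yields a lower bound on the residual displacement, for any number of moduli and any expansion history with $\rho\ge3P$. For one field the constant in this bound is within 11% of the best possible. In the original model the displacement falls as $\kappa^{-1/2}$ at large $\kappa$, not as $\kappa^{-3}$. The violation of the Equivalence Principle therefore does not decrease as $\kappa^{-4}$: its geometric mean exceeds $4.5\times10^{-19}(\Delta\varphi)^2$ for every central value $\bar\kappa\ge1$, and eventually grows linearly.

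A massless dilaton can escape the tests of general relativity if all particle masses are minimal at a common value $\varphi_m$ of the field. Damour and Polyakov [1,2], building on [3], showed that the expansion of the universe then drives the field toward $\varphi_m$. They estimated the present displacement, and the resulting Eötvös ratio $\eta$ for uranium and hydrogen, as

$$(\varphi_0-\varphi_m)_{rms}\sim2.75\times10^{-9}\,\kappa^{-3}\Delta\varphi ,\tag{1}$$

$$\eta\simeq0.179\,\kappa^2(\varphi_0-\varphi_m)^2\sim1.36\times10^{-18}\,\kappa^{-4}(\Delta\varphi)^2 .\tag{2}$$

Here $\kappa$ is the curvature of $-\ln B(\varphi)$ at $\varphi_m$, $B$ being the dilaton coupling function, and the matter density is taken to be critical. According to (2), a moderately large $\kappa$ would hide the dilaton from any foreseeable experiment.

Eq. (1) is a product of ten attraction factors with independent random phases, nine of which come from mass thresholds. Coc, Olive, Uzan and Vangioni [4] pointed out that the thresholds overlap, and integrated the field equation numerically. WKB solutions matched to numerical ones have been used for the related problem of quadratically coupled dark matter [5]. These works treat particular thermal histories. To my knowledge, no lower bound valid for a general history has been given, and the exponent in (1) has not been corrected. Both are done below.

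Let $\varphi$ now denote the displacement from $\varphi_m$ of $n$ canonically normalized fields. To first order in $\varphi$ the flat Friedmann background is unaffected, and

$$\frac{d}{dt}\left(a^3\dot\varphi\right)+\kappa\,a^3\mu^2(t)\,\varphi=0 ,\tag{3}$$

where $a$ and $\mu$ do not depend on $\kappa$. In the model of [1,2], $n=1$ and

$$\mu^2=4\pi G\sum_A\ell_A(\rho_A-3P_A),\qquad \ell_A=40.75-\ln(m_A/{\rm GeV}).\tag{4}$$

We shall not use (4) until the end. We assume only the following between an initial time $t_i$ and the present time $t_0$.

- The universe expands, $H>0$, and $\rho\ge3P$. The latter means that $\dot H+2H^2\ge0$, so that $a^2H$ never decreases.
- The matrix $\mu(t)$ is symmetric, positive definite and continuously differentiable. Its values at different times need not commute.

Let $F(t;\kappa)$ be the matrix solution of (3) with $F=1$ and $\dot F=0$ at $t_i$. The total attraction factor is $F(\kappa)\equiv F(t_0;\kappa)$.

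For one field, $F(\kappa)$ vanishes at a discrete set of values of $\kappa$, so a lower bound must involve an average. Instead of postulating random phases, we average over $\kappa$ itself, around a central value $\bar\kappa=y^2$:

$$\langle f\rangle=\frac2\pi\int_0^\infty\frac{y\,dx}{x^2+y^2}\,f(x^2),\qquad \langle f\rangle_g=\exp\langle\ln f\rangle .\tag{5}$$

The weight is symmetric in $\ln(\kappa/\bar\kappa)$, so $\langle\kappa^p\rangle_g=\bar\kappa^{\,p}$. Also $\langle f\rangle\ge\langle f\rangle_g$, so every lower bound on a geometric mean is a lower bound on the ordinary mean. Define

$$\Psi(t)=F(t;-y^2),\qquad W=\dot\Psi\Psi^{-1},\qquad \Theta=\int_{t_i}^{t_0}{\rm tr}\,\mu\,dt,\qquad s_j=\frac{y\mu_j}{H},$$

where $\mu_j$ are the eigenvalues of $\mu$. The ratio $s_j$ compares an oscillation frequency with the expansion rate.

*The first result is the sum rule*

$$\langle\ln|\det F|\rangle=\ln\det\Psi(t_0)-y\Theta .\tag{6}$$

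It expresses the average over all oscillation phases through one non-oscillating solution, taken at negative $\kappa$. For $n=1$, Eq. (3) is a Krein string, and (6) is a known identity of that theory (see Sec. 2 of [6]).

*The second, and main, result is the floor*

$$\langle\ln(\det F)^2\rangle\ \ge\ \ln\frac{(a_i^3H_i)^n}{a_0^{3n}\det(H_0+W_0)}+\sum_j\int_{t_i}^{t_0}(1-s_j)_+^2\,d\ln a ,\tag{7}$$

where $u_+=\max(u,0)$, and $W_0=W(t_0)$ is bounded explicitly below. The last term is never negative. It can be bounded from below using only *upper* bounds on $\mu$, on any intervals one chooses. By concavity of the logarithm, the average of $\ln(|F\Delta\varphi|/|\Delta\varphi|)$ over the directions of $\Delta\varphi$ is at least $n^{-1}\ln|\det F|$. Hence (7) bounds the displacement itself.

For one field, choose a time $t_1$, with $t_i\le t_1<t_0$, such that $s\le a/a_1$ before $t_1$. Put

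$$F_*^2=\frac{a_i^2H_i\,a_1}{a_0^3\,(H_0+W_0)},\qquad \Gamma=\exp\int_{t_1}^{t_0}(1-s)_+^2\,d\ln a\ \ge1 .\tag{8}$$

Since $\int_{a_i}^{a_1}(1-a/a_1)^2\,d\ln a\ge\ln(a_1/a_i)-\tfrac32$, Eq. (7) gives

$$\langle F^2\rangle_g\ \ge\ e^{-3/2}\,F_*^2\,\Gamma .\tag{9}$$

The choice $t_1=t_i$ is always allowed, and then the factor $e^{-3/2}$ can be dropped.

*The third result says that, for one field, values far below $F_*$ are rare:*

$$\frac1y\ {\rm meas}\left\{x\in[0,y]:\ |F(x^2)|<\epsilon F_*\right\}\ \le\ 5\epsilon\qquad{\rm if}\quad \epsilon F_*\le\tfrac1{30}.\tag{10}$$

This statement does not involve the weight (5).

To prove these results, suppose first that $\det F(t;\kappa)=0$ for some $t$ and some complex $\kappa$. Then (3) has a nonzero solution with $\dot\varphi(t_i)=0=\varphi(t)$. Multiplying (3) by $\varphi^\dagger$ and integrating gives $\int a^3|\dot\varphi|^2=\kappa\int a^3|\mu\varphi|^2$, so $\kappa$ is real and positive. In particular $\Psi$ is always invertible, and $W$ is the symmetric solution of

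$$R[W]\equiv\dot W+3HW+W^2-y^2\mu^2=0,\qquad W(t_i)=0 .\tag{11}$$

If two symmetric matrices satisfy $R[W_1]\le R[W_2]$, their difference $D=W_2-W_1$ obeys $\dot D+AD+DA\ge0$, with $A=(W_1+W_2+3H)/2$. Writing $D=UYU^T$ with $\dot U=-AU$ gives $\dot Y\ge0$, so $D\ge0$ is preserved in time. Now $R[0]\le0$. Moreover $R[y\mu+c]\ge0$ for any constant $c\ge0$ such that $\dot\mu+2c\mu\ge0$. Therefore

$$0\le W\le y\mu+c ,\tag{12}$$

with $c$ independent of $y$.

The key step is to consider $X=H+W$ and

$$J(t)=a^{3n}\,\det X\,(\det\Psi)^2\,\exp\Big(-2y\int_{t_i}^t{\rm tr}\,\mu\,dt'\Big).$$

Eq. (11) becomes $\dot X=y^2\mu^2+\dot H+2H^2-HX-X^2$. Together with $d\ln\det\Psi/dt={\rm tr}\,W$, this yields

$$\frac{d\ln J}{dt}={\rm tr}\,X+{\rm tr}\left[X^{-1}\left(y^2\mu^2+\dot H+2H^2\right)\right]-2y\,{\rm tr}\,\mu .\tag{13}$$

At each instant, evaluate the traces in an eigenbasis of $\mu$. We have $(X^{-1})_{jj}\ge1/X_{jj}$ by the Cauchy–Schwarz inequality, $X_{jj}\ge H$ by (12), and $\dot H+2H^2\ge0$ by assumption. Hence

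$$\frac{d\ln J}{dt}\ \ge\ \sum_j\frac{(X_{jj}-y\mu_j)^2}{X_{jj}}\ \ge\ H\sum_j(1-s_j)_+^2 .\tag{14}$$

The last step uses the fact that $(u-b)^2/u$ increases for $u\ge b$. A derivative of the same quadratic form occurs for the entropy function of [6]. The shift of $W$ by $H$ is what makes the present bound useful for a field that starts at rest. Since $J(t_i)=(a_i^3H_i)^n$, integrating (14) shows that $2\ln\det\Psi(t_0)-2y\Theta$ is at least the right-hand side of (7). Thus (7) follows from (6).

To prove (6), let $f(z)=\det F(z^2)$. In the variables $\varphi$ and $a^3\dot\varphi/z$, Eq. (3) is a first-order system with coefficients proportional to $z$. So $f$ is entire and of exponential type, and we have seen that its zeros are real. It is also bounded on the real axis. Indeed, for real $x$ the quantity $E=a^6(|\dot\varphi|^2+x^2|\mu\varphi|^2)$ satisfies

$$\dot E=x^2\,\varphi^T\frac{d(a^6\mu^2)}{dt}\,\varphi\le CE ,$$

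with $C$ independent of $x$, and $E(t_i)$ is proportional to $x^2$.

For an entire function of exponential type, bounded on the real axis and without zeros above it, the Poisson–Nevanlinna formula ([7], Ch. III.G) reads

$$\ln|f(iy)|=\sigma y+\frac1\pi\int_{-\infty}^\infty\frac{y\,\ln|f(x)|}{x^2+y^2}\,dx,\qquad\sigma=\limsup_{y\to\infty}\frac{\ln|f(iy)|}{y}.$$

Here $f(iy)=\det\Psi(t_0)$. Eq. (12) gives $\ln f(iy)\le y\Theta+nc(t_0-t_i)$. The inequality $J(t_0)\ge J(t_i)$, together with (12), gives $\ln f(iy)\ge y\Theta-O(\ln y)$. Hence $\sigma=\Theta$, which proves (6) and (7).

For (10) we use a device familiar from localization theory [8]: an off-diagonal Green function is written as a difference of two functions that preserve the upper half-plane. For $\kappa=z^2$ define

$$g=\frac{F(t_1)}{F(t_0)},\qquad w=\frac{a_0^3\dot F(t_0)}{F(t_0)},\qquad {\cal G}=F(t_1)^2\int_{t_1}^{t_0}\frac{dt}{a^3F^2}.$$

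Here ${\cal G}$ is the diagonal value at $t_1$ of the Green function of (3), with Neumann condition at $t_i$ and Dirichlet condition at $t_0$. All three functions extend meromorphically in $z$ and are real on the real axis. For real $k$, let $v$ solve

$$\frac{d}{dt}(a^3\dot v)+z^2a^3\mu^2v=-kz\,\delta(t-t_1),\qquad\dot v(t_i)=0,\quad v(t_0)=1 .$$

Then $v(t_1)=kz{\cal G}+g$ and $a_0^3\dot v(t_0)=w-kzg$. Multiply the equation by $\bar v/z$, integrate, and take the imaginary part. One finds that

$$h_k(z)\equiv k^2z\,{\cal G}+2kg-\frac wz\qquad{\rm obeys}\qquad{\rm Im}\,h_k={\rm Im}\,z\int a^3\Big(\frac{|\dot v|^2}{|z|^2}+\mu^2|v|^2\Big)dt .$$

So $h_k$ maps the upper half-plane into itself.

Let $x$ have the Cauchy distribution of width $y$. Then $h_k(x)$ has the Cauchy distribution with center ${\rm Re}\,h_k(iy)$ and width ${\rm Im}\,h_k(iy)$ [9]. (The angle subtended by a real interval at $h_k(z)$ is a bounded harmonic function of $z$, to which Poisson's formula applies.) At $z=iy$ the quantities $g$, $w$ and ${\cal G}$ are positive. Choose $k=(w/y^2{\cal G})^{1/2}$ there. Both $h_k$ and $h_{-k}$ then have width $2kb$, where $b^2={\cal G}(iy)\,w(iy)$. Since $h_k-h_{-k}=4kg$,

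$${\rm Prob}\big\{|g(x)-g(iy)|>\lambda\big\}\le2\cdot\frac2\pi\cdot\frac{2kb}{2k\lambda}=\frac{4b}{\pi\lambda}.\tag{15}$$

Because $\Psi$ and $a^2H$ are non-decreasing, we have $g(iy)\le1$ and

$${\cal G}(iy)\le\int_{t_1}^{t_0}\frac{dt}{a^3}\le\frac1{a_i^2H_i\,a_1},\qquad{\rm so\ that}\qquad b\le\frac1{F_*}.$$

Now let $0\le x\le y$ and $t\le t_1$. As long as $0\le F\le1$, Eq. (3), the bound $s\le a/a_1$ and the monotonicity of $a^2H$ give $0\le-dF/da\le a/3a_1^2$. Hence $F(t_1;x^2)\ge5/6$. If $|F(x^2)|<\epsilon F_*$, it follows that $|g(x)|>5/(6\epsilon F_*)$. This is at least $1+\lambda$, with $\lambda=4/(5\epsilon F_*)$, when $\epsilon F_*\le1/30$. By (15) this event has probability at most $5\epsilon/\pi$. On $[0,y]$ the uniform density is at most $\pi$ times the density of $|x|$, and (10) follows.

The bound (9) is nearly optimal. Let $t_i\to0$ in a radiation-dominated beginning, let primes denote derivatives with respect to conformal time $\tau$, and put $V=a^2\mu^2$. Then $u=aF$ satisfies

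$$u''+(\kappa V-a''/a)\,u=0,\qquad u(0)=0,\quad u'(0)=a'(0).$$

Suppose that $V$ is positive on $[0,\tau_0]$, and that $V''$ and $a''/a$ are integrable. This holds for the ideal gases in (4), since $(\rho_A-3P_A)/m_A^2T^2$ tends to a constant at high temperature, with corrections of order $\tau$ and $\tau^2\ln\tau$. The Liouville–Green theorem with its error bound ([10], Ch. 6) then gives, as $\kappa\to\infty$,

$$F(\kappa)=\frac{a'(0)}{a_0\,[V(0)V(\tau_0)]^{1/4}}\ \kappa^{-1/2}\left[\sin(\sqrt\kappa\,\Theta)+O(\kappa^{-1/2})\right].\tag{16}$$

No averaging is involved here, so (16) directly disproves the $\kappa^{-3}$ law (1). The reason for the failure is simple. Eq. (1) restarts the field from rest at each threshold, and gains a factor $\kappa^{-1/4}$ each time. A field that is still oscillating when the next threshold arrives carries its adiabatic invariant across, and gains no such factor.

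For large $y$ one may take $a_1\simeq a'(0)/y\sqrt{V(0)}$, while $W_0\simeq y\mu_0$. The prefactor in (16) is then $F_*$, evaluated at $\bar\kappa=\kappa$. The same theorem at negative $\kappa$ gives $\Psi(t_0)\simeq\frac12F_*e^{y\Theta}$, so that $\langle F^2\rangle_g/F_*^2\to1/4$ by (6). The constant $e^{-3/2}=0.223$ in (9) therefore cannot be raised above $0.25$.

Let us now evaluate the floor in the model (4), for $\bar\kappa\ge1$ and an initial temperature $T_i$ far above the weak scale. We use the ideal-gas description only above the weak scale and below about 50 keV. In between, and in particular through the QCD transition, we need only our two general assumptions and the conservation of entropy. As in [2], neutrinos are massless and non-relativistic matter has $\ell_m=40.8$. We write

$$\omega^2=\tfrac32\ell_m\bar\kappa=61.2\,\bar\kappa,\qquad Z=\Omega_m/\Omega_r ,$$

and allow a $\varphi$-independent cosmological constant.

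At high temperature, $\rho_A-3P_A\le c_Ag_Am_A^2T^2$, where $g_A$ counts states and $c_A=1/24$ for fermions and $1/12$ for bosons. With $g_*\ge100$ relativistic degrees of freedom,

$$s^2\le\frac{45\,\bar\kappa}{\pi^2g_*T^2}\sum_A\ell_Ac_Ag_Am_A^2\le\frac{T_1^2}{T^2},\qquad T_1=190\sqrt{\bar\kappa}\ {\rm GeV}.$$

The top quark, $W$, $Z^0$ and Higgs boson contribute $5.33$, $1.18$, $0.75$ and $0.47$ to the sum, in units of $10^5\,{\rm GeV}^2$. Since $aT$ does not decrease, we may take $a_1=a_iT_i/T_1$. Entropy conservation gives

$$a_i^3H_i=\xi\,a_0^3H_0\sqrt{\Omega_r}\ \frac{T_0}{T_i},\qquad \xi=\Big(\frac{106.75}{3.363}\Big)^{1/2}\frac{3.909}{106.75}=0.206 .$$

At late times $a^3\mu$ increases. Eq. (11) then shows that $r=W/y\mu$ obeys $\dot r\le y\mu(1-r^2)$, so that $r\le\coth(y\int\mu\,dt)$. The phase accumulated in the matter era exceeds 3, and therefore $W_0\le1.005\,\omega\sqrt{\Omega_m}\,H_0$. Replacing $\xi$ by $0.2$ absorbs the factor $1.005$. With $T_0=2.35\times10^{-13}$ GeV, $\Omega_m=0.31$ and $Z=3400$, we obtain

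$$F_*^2\ \ge\ \frac{0.2\,(T_0/T_1)}{\sqrt Z\,\big(\omega+\Omega_m^{-1/2}\big)}\ \ge\ \frac{4.4\times10^{-19}}{\bar\kappa}.\tag{17}$$

For $\Gamma$ we keep only the interval between $e^+e^-$ annihilation and the onset of oscillations driven by matter. There $s\le s_e+s_m$, where $s_e$ and $s_m$ are the contributions of pairs and of matter. With $\zeta=m_e/T$, the Boltzmann bound on the Fermi distribution gives

$$s_e^2\le\frac{45}{2\pi^4}\,\frac{4\,\ell_e}{3.36}\,\bar\kappa\,\zeta^3K_1(\zeta)\le13.3\,\bar\kappa\,\zeta^3K_1(\zeta).$$

We have $K_1(10)=1.865\times10^{-5}$, and for $\zeta\ge10$ the logarithmic derivative of $\zeta^3K_1$ is $2/\zeta-K_0/K_1\le-3/4$. Put $L=1+\frac2{15}\ln\bar\kappa$, and let $a_2$ be the scale factor at $\zeta=10L$. After $a_2$ one has $s_e\le\frac12e^{-3(\zeta-10L)/8}$, and hence $2\int s_e\,d\ln a\le0.27$.

Matter gives $s_m^2\le a/a_3$, with $a_3=a_0/Z\omega^2$, up to a correction below $0.1\%$ from the remaining pairs. Using $(1-s)_+^2\ge(1-s_m)_+^2-2s_e$, we find $\ln\Gamma\ge\ln(a_3/a_2)-3.27$. Since $a_2\le10L\,a_0T_0/m_e$,

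$$\Gamma\ge\max\Big(1,\ \frac{39}{\bar\kappa L}\Big).\tag{18}$$

Combining (9), (17), (18) and the first relation in (2), we arrive at

$$\langle\eta\rangle_g\ \ge\ 1.7\times10^{-20}\,\max\Big(\bar\kappa,\ \frac{39}{L}\Big)(\Delta\varphi)^2\ \ge\ 4.5\times10^{-19}\,(\Delta\varphi)^2 .\tag{19}$$

Independently of the weight (5), Eqs. (10) and (17) show that $|F|\ge1.3\times10^{-11}\,\bar\kappa^{-1/2}$ for at least 90% of the values of $\sqrt\kappa$ in $[0,\sqrt{\bar\kappa}]$.

With the cosmological parameters of [1], $\Omega_m=1$ and $Z=1.3\times10^4$, the middle member of (19) becomes $9.8\times10^{-21}\max(\bar\kappa,10/L)(\Delta\varphi)^2$. The resulting values of $\eta/(\Delta\varphi)^2$ are:

| $\bar\kappa$ | Estimate (2) | Floor, parameters of [1] | Floor (19) |
|---|---|---|---|
| 1 | $1.4\times10^{-18}$ | $9.8\times10^{-20}$ | $6.6\times10^{-19}$ |
| 2 | $8.5\times10^{-20}$ | $8.9\times10^{-20}$ | $6.0\times10^{-19}$ |
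| 10 | $1.4\times10^{-22}$ | $9.8\times10^{-20}$ | $5.0\times10^{-19}$ |
| 100 | $1.4\times10^{-26}$ | $9.8\times10^{-19}$ | $1.7\times10^{-18}$ |

The second column is an arithmetic mean over ten phases; the corresponding geometric mean is $2^{10}$ times smaller. On the other hand, for $\bar\kappa$ near 1 the weight (5) extends appreciably below $\kappa=0.5$, where (2) was not claimed to hold. The conclusions (10) and (16) are not affected by this.

The scope of (19) should be stated precisely. Like (1), it holds to leading order in $\Delta\varphi$, which requires $\kappa\ell_A(\Delta\varphi)^2\ll1$. For larger displacements the attraction can be stronger [4], and no floor is claimed. An earlier inflationary era can make $\Delta\varphi$ itself extremely small [11]; Eq. (7) then still applies, but with a far smaller $a_i^3H_i$. Finally, gauge interactions above the weak scale, which (4) neglects, add to the attraction. They can be included by taking $t_1=t_i$. For a field at rest at $T_i$, in any Standard Model plasma satisfying our two assumptions, one gets

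$$\langle\eta\rangle_g\ \ge\ 1.4\times10^{-20}\,\frac{\rm TeV}{T_i}\,\sqrt{\bar\kappa}\,\max\Big(\bar\kappa,\ \frac{39}{L}\Big)(\Delta\varphi)^2 .\tag{20}$$

The floor (19) lies nearly four orders of magnitude below the MICROSCOPE sensitivity of $2.7\times10^{-15}$ [12], even when extrapolated to $\Delta\varphi\sim1$. It changes, however, what a more precise null result would mean. According to (2), any such result could be absorbed by increasing $\kappa$. According to (19), this is possible only at accidental values of $\kappa$, and a sufficiently precise test of the universality of free fall would constrain the primordial displacement of the dilaton itself.
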